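\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof for the Evolving $k$-threshold Secret Sharing Scheme over a Polynomial Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In evolving $k$-threshold secret sharing, participants arrive one by one and their final number is never announced. Any $k$ of them must be able to recover the secret, and fewer must learn nothing. Cheng, Cao, Lin and Yu showed that every prefix code over a finite field gives such a scheme, in which the $t$-th share of an $\ell$-symbol secret has $(k-1)(\ell_t-1)+\ell$ symbols, where $\ell_t$ is the length of the $t$-th codeword. We give a short proof of this theorem by induction on $k$. The induction step is one division by a linear polynomial, and it yields both correctness and perfect secrecy. In particular, the participant with the longest codeword in a group can turn the shares of the others into shares of the same scheme with threshold $k-1$. The proof uses no determinants, no interpolation and no systems of congruences, and it treats all thresholds and all finite fields at once.
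\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} $(k,n)$-threshold scheme splits a secret among $n$ participants so that every group of $k$ can recover it and no smaller group learns anything. The first such schemes, due to Shamir~\cite{shamir} and Blakley~\cite{blakley}, fix $n$ before any share is issued. Komargodski, Naor and Yogev~\cite{kny} removed this restriction. In their evolving model the participants keep arriving, and a share cannot be changed once it has been handed out. For an $\ell$-bit secret they obtained a $t$-th share of at most $(k-1)\lg t+6k^4\ell\lg\lg t\cdot\lg\lg\lg t+7k^4\ell\lg k$ bits, where $\lg=\log_2$.

Cheng, Cao, Lin and Yu~\cite{ccly} then found an algebraic scheme with smaller shares. They read the codewords of a prefix code as polynomials in $x$, use them as evaluation points in Shamir's scheme, and cut each value off at a suitable power of $x$. The scheme takes one line to state, but its analysis is much longer. Correctness is obtained by eliminating the random coefficients with Vandermonde cofactors and estimating the power of $x$ modulo which the result survives. Secrecy is obtained separately, by comparing the numbers of solutions of two systems of congruences.

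This paper replaces both arguments by one observation. If the dealer's polynomial $f$ is written as
\[
f(Y)=f(y_a)+(Y-y_a)\,g(Y),
\]
where $y_a$ is the evaluation point of a participant, then $g$ is a dealer's polynomial for the same secret and threshold $k-1$. Passing from $f$ to $g$ costs the $t$-th participant at most $\ell_t-1$ symbols, and this is exactly the difference between the share sizes for thresholds $k$ and $k-1$.

\subsection{Our Contributions}
The scheme and the theorem belong to~\cite{ccly}. What we contribute is the following.
\begin{itemize}
\item We prove the theorem by a single induction, for every threshold, secret length, finite field and prefix code, with the same share size. The complete proof is Subsection~\ref{sub:proof}. It needs no auxiliary lemma.
\item The proof accounts for the size $(k-1)(\ell_t-1)+\ell$: reconstruction takes $k-1$ identical rounds, each uses up $\ell_t-1$ symbols, and the $\ell$ symbols left over are the secret.
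\end{itemize}

\subsection{Related Works}
For $k=2$, the link between evolving schemes and prefix codes was discovered in~\cite{kny} and studied further by D'Arco, De Prisco and De Santis~\cite{dds} and by Okamura and Koga~\cite{ok}. Xing and Yuan~\cite{xy} built other evolving schemes from polynomial evaluation and algebraic geometry codes. For $k=3$, Cheng, Cao and Lin~\cite{ccl} gave a different scheme whose share size has leading term $\lg t$.

The closest work is~\cite{ccly}, which contains the simplest earlier proof that we know. It has a later version~\cite{ccly2}, of which we have seen only the abstract, so all our comparisons refer to~\cite{ccly}. Our tools are classical. The passage from $f$ to $g$ is one step of Newton's divided differences, and it is folklore that one share of Shamir's scheme over a field lowers the threshold by one. For $k=2$, our reconstruction is the subtraction and division already used in~\cite[Sec.~III]{ccly}. The point added here is that this step can be repeated on the truncated shares, whose lengths differ, if the longest share is always removed first.

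\subsection{Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the scheme, proves the theorem, evaluates the share size and compares the two proofs. Section~\ref{sec:end} concludes.

\section{Models and Notations}\label{sec:model}
Throughout, $p$ is a prime power and $F_p$ is the field with $p$ elements. A string $(b_0,b_1,\dots)$ over $F_p$ is identified with $\sum_j b_jx^j\in F_p[[x]]$. We write $b\bmod x^n$ for its first $n$ symbols. A secret is a string $s$ of $\ell\geq1$ symbols.

\subsection{Evolving Secret Sharing Scheme}
The participants are numbered $1,2,\dots$ in order of arrival.

\begin{definition}
An evolving $k$-threshold secret sharing scheme consists of a randomized sharing algorithm $\mathcal E$, which issues the share $Z_t$ when participant $t$ arrives, and a reconstruction algorithm $\mathcal R$, with two properties.
\begin{itemize}
\item Correctness: given the indices and the shares of any $k$ participants, $\mathcal R$ always outputs $s$.
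\item Secrecy: for every set $A$ of fewer than $k$ participants, the distribution of $(Z_i)_{i\in A}$ is the same for all secrets $s$.
\end{itemize}
\end{definition}

We let $\mathcal E$ remember its random choices. Remark~\ref{rem:memory} shows that it can instead work from $s$ and the earlier shares alone, as the model of~\cite{ccly} asks.

\subsection{Prefix Codes}
A prefix code assigns to each $t\geq1$ a word $(c_{t,0},\dots,c_{t,\ell_t-1})$ over $F_p$, in such a way that no participant's word is a prefix of another's. The lengths $\ell_t$ need not be monotone. Put $y_t=\sum_j c_{t,j}x^j$. For $i\neq j$, the two codewords first differ at a position $e$ that is present in both. Hence
\begin{equation}\label{eq:prefix}
y_i-y_j=x^e w,\qquad e\leq\min\{\ell_i,\ell_j\}-1,
\end{equation}
where $w$ has a nonzero constant term and is therefore invertible in $F_p[[x]]$.

\section{Evolving $k$-threshold Secret Sharing Scheme over $F_p[x]$}\label{sec:main}

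\subsection{The Scheme}
Fix a prefix code and a threshold $k\geq1$, and let
\[
n_t(k)=(k-1)(\ell_t-1)+\ell .
\]
The algorithm $\mathcal E$ is that of~\cite{ccly}. It takes
\[
f(Y)=sY^{k-1}+r_{k-2}Y^{k-2}+\dots+r_0,
\]
where all symbols of $r_0,\dots,r_{k-2}\in F_p[[x]]$ are independent and uniform, and issues
\begin{equation}\label{eq:share}
Z_t=f(y_t)\bmod x^{n_t(k)} .
\end{equation}
Each share involves finitely many random symbols, and these are drawn when first needed.

Our algorithm $\mathcal R$ is recursive. If $k=1$, it outputs the share it is given. If $k\geq2$, it selects among the $k$ participants one, say $a$, with a longest codeword. For each of the others it computes
\begin{equation}\label{eq:step}
Z_i'=\frac{Z_i-Z_a}{y_i-y_a}\bmod x^{n_i(k-1)},
\end{equation}
and it then runs on these $k-1$ values with threshold $k-1$. The proof shows that the quotient lies in $F_p[[x]]$.

\begin{theorem}[Cheng, Cao, Lin and Yu~\cite{ccly}]\label{thm:main}
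For all $k,\ell\geq1$ and every prefix code over $F_p$, the shares \eqref{eq:share} form an evolving $k$-threshold secret sharing scheme. The $t$-th share consists of $(k-1)(\ell_t-1)+\ell$ symbols of $F_p$.
\end{theorem}

\subsection{Proofs of Correctness and Secrecy}\label{sub:proof}
Let $A$ be a nonempty set of at most $k$ participants, and take any $N\geq\max_{i\in A}n_i(k)$. The shares of $A$ depend only on $f$ modulo $x^N$, so we compute in the finite ring $R=F_p[x]/(x^N)$. Then $f$ is uniform in the set $\mathcal F_k(s)$ of polynomials in $R[Y]$ of the form $sY^{k-1}+(\text{lower terms})$.

We use induction on $k$, and we prove secrecy even for the untruncated values $f(y_i)\in R$. For $k=1$, every share equals $s$ and the secrecy condition is empty. Let $k\geq2$, and let $a\in A$ have a longest codeword. Division by the monic polynomial $Y-y_a$ gives
\begin{equation}\label{eq:div}
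f(Y)=u+(Y-y_a)\,g(Y),\qquad u=f(y_a),
\end{equation}
and $f\mapsto(u,g)$ is a bijection from $\mathcal F_k(s)$ to $R\times\mathcal F_{k-1}(s)$.

\medskip
\noindent\textbf{The proof of Correctness.}
Let $|A|=k$ and $i\in A\setminus\{a\}$. Since $n_a(k)\geq n_i(k)$, equation \eqref{eq:div} gives
\[
Z_i-Z_a\equiv(y_i-y_a)\,g(y_i)\pmod{x^{n_i(k)}} .
\]
By \eqref{eq:prefix}, dividing by $y_i-y_a$ lowers the exponent of the modulus by at most $\ell_i-1$. As $n_i(k)-(\ell_i-1)=n_i(k-1)$, we obtain $Z_i'=g(y_i)\bmod x^{n_i(k-1)}$. So the $Z_i'$ are $k-1$ shares of $s$ for threshold $k-1$, and by induction $\mathcal R$ outputs $s$.

\medskip
\noindent\textbf{The proof of Secrecy.}
Let $|A|\leq k-1$. By the bijection, $u$ and $g$ are independent and uniform in $R$ and $\mathcal F_{k-1}(s)$. By induction, the at most $k-2$ values $g(y_i)$, $i\in A\setminus\{a\}$, have a joint distribution that does not depend on $s$. By \eqref{eq:div}, the tuple $(f(y_i))_{i\in A}$ is a fixed function of these values and $u$. Hence its distribution does not depend on $s$ either. This proves Theorem~\ref{thm:main}.\hfill$\square$

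\medskip
\noindent\textbf{Example.}
We decode the instance with $p=2$ and $k=\ell=3$ from~\cite[Sec.~IV]{ccly}. The evaluation points are $y_2=1$, $y_3=1+x^2$ and $y_4=1+x$. The first round of \eqref{eq:step} takes $a=4$, and the second takes $a=3$.
\begin{center}
\begin{tabular}{|c|l|l|l|l|}
\hline
participant & codeword & threshold $3$ & threshold $2$ & threshold $1$\\\hline
$2$ & $100$ & $0001010$ & $11111$ & $110$\\
$3$ & $101$ & $0011111$ & $11001$ & \\
$4$ & $11000$ & $01101000101$ & & \\\hline
\end{tabular}
\end{center}
The secret is $110$.

\medskip
The two remarks below are not used in the proof. They recover two further features of~\cite{ccly}.

\begin{remark}[A dealer without memory]\label{rem:memory}
Suppose that the dealer erases $f$ after issuing each share. When participant $t$ arrives, the dealer takes $N=\max_{i\leq t}n_i(k)$, draws $f$ uniformly from the members of $\mathcal F_k(s)$ that produce $Z_1,\dots,Z_{t-1}$, and applies \eqref{eq:share}. This amounts to sampling a solution of a linear system over $F_p$. It is precisely the conditional distribution of $f$ given the earlier shares, so the joint distribution of the shares is unchanged. Once $k$ shares exist, $s$ can also be recomputed from them.
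\end{remark}

\begin{remark}[The closed formula]
Let $|A|=k$ and $D_i=\prod_{j\in A\setminus\{i\}}(y_i-y_j)$. After common factors are cancelled, the reconstruction formula of~\cite{ccly} reads
\[
s\equiv\sum_{i\in A}Z_i/D_i\pmod{x^\ell}.
\]
To verify it, compare the coefficients of $Y^{k-1}$ in Lagrange's formula over the fraction field of $F_p[[x]]$, which gives $s=\sum_{i\in A}f(y_i)/D_i$. By \eqref{eq:prefix}, $D_i$ divides $x^{(k-1)(\ell_i-1)}$ in $F_p[[x]]$. Thus replacing $f(y_i)$ by $Z_i$ changes each term by a multiple of $x^\ell$.
\end{remark}

\subsection{The Share Size}
Let $m=\lfloor\log_p t\rfloor$, so that $t$ has $m+1$ digits in base $p$. The word $M_1(t)$ of~\cite{ccly} consists of $m$ zeros followed by the digits of $t$, and $M_2(t)$ consists of $M_1(m+1)$ followed by the digits of $t$. Both codes are prefix codes, because the first part of a word announces the length of the rest. Theorem~\ref{thm:main} gives, respectively, shares of
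\[
2(k-1)m+\ell\qquad\text{and}\qquad (k-1)\bigl(m+2\lfloor\log_p(m+1)\rfloor+1\bigr)+\ell
\]
symbols. For $p=2$, the code $M_1$ is Elias's $\gamma$ code, and omitting the leading digit of $t$ from $M_2(t)$ gives his $\delta$ code~\cite{elias}. With the $\delta$ code the $t$-th share has
\[
(k-1)\lfloor\lg t\rfloor+2(k-1)\bigl\lfloor\lg(\lfloor\lg t\rfloor+1)\bigr\rfloor+\ell
\]
bits, which is the main bound of~\cite{ccly}.

\subsection{Comparison}
Table~\ref{tab:cmp} lists what each proof requires. The saving comes from removing one participant at a time. Eliminating all random coefficients at once forces one to track the powers of $x$ in all $\binom k2$ differences and all $k$ moduli together. Our step involves one difference and one modulus for each remaining participant. Since the step is a bijection, it also gives secrecy.

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\centering
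\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:cmp}
\begin{tabular}{|l|p{7.6cm}|p{4.8cm}|}
\hline
 & proof in~\cite{ccly} & this paper\\\hline
cases & $k=2$ over $F_2$; $k\geq3$ over $F_2$; general $F_p$ & one induction\\\hline
correctness & two Vandermonde cofactor expansions; a common modulus, defined as a minimum of sums over pairs; a lower bound for it; a theorem on solving congruences & evaluate \eqref{eq:div} at $y_i$ and divide by $y_i-y_a$\\\hline
secrecy & a theorem that two systems of congruences have equally many solutions, proved by lifting them to equations and solving a Vandermonde system with symmetric polynomials & \eqref{eq:div} is a bijection\\\hline
\end{tabular}
\end{table}

\section{Conclusion and Discussion}\label{sec:end}
We have derived the correctness and the perfect secrecy of the scheme of~\cite{ccly} from one division by $Y-y_a$, which reduces threshold $k$ to threshold $k-1$. We close with two comments.

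1) The proof uses very little about the ring. For a prime $p$, it remains valid when $F_p[x]/(x^N)$ is replaced by $\mathbb Z/p^N\mathbb Z$ and $x$ by $p$, since \eqref{eq:prefix} still holds. The scheme can therefore be run in ordinary integer arithmetic with the same share size.

2) We do not improve the share size. For $k=3$ the leading term $(k-1)\lg t$ can be lowered by a different construction~\cite{ccl}. It would be interesting to know whether such a saving can be obtained by an equally short argument.

\end{document}
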